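\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\Fl}{\text{\it Fl}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Multiplicity--free subvarieties and Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Brion's theorem on multiplicity--free
subvarieties of flag varieties, in any characteristic. Normality,
Cohen--Macaulayness and the existence of a reduced degeneration are
derived from Gauss's lemma and a count of depths, with no use of
duality or of sheaf cohomology.
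\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of a theorem of
Brion. Let $\Fl=G/Q$ be a flag variety, that is, the quotient of a
semisimple group by a parabolic subgroup. The classes of the Schubert
varieties form a basis of its Chow group. A subvariety of $\Fl$ is
called {\it multiplicity--free} when each coordinate of its class in
this basis is $0$ or $1$. The main result of \cite{Bn03} is the
following.

\begin{theorem}[Brion]\label{cone}
Let $V\subseteq\Fl$ be a multiplicity--free subvariety, and $\cL$ an
invertible sheaf on $\Fl$.
\begin{enumerate}
\item $V$ is normal and Cohen--Macaulay.
\item $V$ degenerates flatly, inside $\Fl$, to a union of Schubert
varieties which is reduced and Cohen--Macaulay.
\item If $\cL$ is globally generated, then
$H^0(\Fl,\cL)\to H^0(V,\cL)$ is onto, and $H^n(V,\cL)=0$ for $n\ge1$.
If $\cL$ is ample, then $H^n(V,\cL^{-1})=0$ for $n<\dim(V)$.
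\item If $\cL$ is ample, then the homogeneous coordinate ring of $V$
in the embedding defined by $\cL$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Brion argues by descending induction, as in Seshadri's proof of the
normality of Schubert varieties \cite{Si87} and in \cite{Bn01}. The
difficulty lies in the inductive step. There he measures the defects of
normality and of Cohen--Macaulayness by linearized sheaves, and induces
these to minimal parabolic subgroups. He shows that the direct images
of the induced sheaves vanish, using Grothendieck duality and a
spectral sequence in the Cohen--Macaulay case, and concludes by a
further lemma on supports.

For products of projective spaces, Caminata, Cid-Ruiz and Conca
\cite{CCC23} found another proof, which involves generic initial ideals
and ideas related to the fiber--full scheme. Larson \cite{La26}
recently showed that $V$ is $F$--rational in positive characteristic.
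He sketches a proof of normality by direct images, and takes
Cohen--Macaulayness from Brion's theorem.

\smallskip

We keep the descending induction, and replace its inductive step with
an elementary observation (Lemma \ref{bundle}). Consider a rational
section of a $\mP^1$--bundle over a normal Cohen--Macaulay variety, and
let $Y$ be its closure. By Gauss's lemma, the ideal of $Y$ is locally
isomorphic to a module pulled back from the base. So its depth along a
fiber is determined by its depth at the generic point of that fiber. It
follows that {\it the points where $Y$ fails to be normal or
Cohen--Macaulay form a union of fibers}. Now $G/B$ is a $\mP^1$--bundle
in one way for each simple root, and a nonempty subset which is a union
of fibers in all these ways is the whole of $G/B$.

The nearest antecedent of this observation that we know is due to
Knutson (\cite{Kn07} \S 1.2). In a trivial bundle, and assuming that
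$Y$ meets the section at infinity in a reduced scheme, he shows that
the codimension one components of the singular locus of $Y$ are unions
of fibers. His criterion for Cohen--Macaulayness also requires that
scheme to be Cohen--Macaulay. We need no information on such
intersections.

\smallskip

Section 1 states a criterion for normality and Cohen--Macaulayness,
modelled on Brion's. Section 2 contains the observation above, from
which the criterion is deduced in Section 3. In Section 4 we obtain
Theorem \ref{cone}, following Brion's idea of applying the criterion to
the total space of a degeneration. Assertions (1) and (2) use nothing
about the singularities or the cohomology of Schubert varieties. To
pass to (3) and (4) we use, as Brion does, Ramanathan's results on
unions of Schubert varieties.

\section{A criterion for normality and Cohen--Macaulayness}

We work over an algebraically closed field $k$ of any characteristic.
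Varieties are integral, subvarieties are closed, and bundles are
locally trivial for the Zariski topology. The non--normal locus and the
non--Cohen--Macaulay locus of a variety are closed. For a bundle with
nonsingular fiber, these loci in the total space are the preimages of
the corresponding loci in the base.

Let $G$ be a nontrivial connected semisimple group and $B$ a Borel
subgroup; we refer to \cite{Sr98} for the facts that follow. Parabolic
subgroups are reduced and contain $B$. The {\it minimal} ones,
$P=B\cup BsB$ with $s$ a simple reflection, generate $G$. Each of them
defines a $\mP^1$--bundle $f:G/B\to G/P$. For $w$ in the Weyl group,
let $X_w\subseteq G/B$ be the Schubert variety, the closure of $BwB/B$.
If $ws<w$, then $X_w$ is a union of fibers of $f$. If $ws>w$, then
$X_w\to f(X_w)$ is birational and $f^{-1}f(X_w)=X_{ws}$.

Given a variety $S$, we also write $f$ for the $\mP^1$--bundle
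$G/B\times S\to G/P\times S$. For a subvariety $Y\subseteq G/B\times S$,
we put
$$
Y^P=f^{-1}f(Y).
$$
This is a subvariety, and a $\mP^1$--bundle over $f(Y)$. We say that
$P$ {\it raises} $Y$ if $Y^P\ne Y$. Then $Y$ is a divisor in $Y^P$, and
$Y\to f(Y)$ is generically finite. A {\it slice} is a subvariety
$G/B\times\{z\}$, where $z$ is a closed point of $S$.

We define {\it admissible} subvarieties by induction on the
codimension. The whole of $G/B\times S$ is admissible. Any other
subvariety $Y$ is admissible if
\begin{itemize}
\item[(a)] $Y$ contains no slice, and
\item[(b)] for each minimal parabolic subgroup $P$ that raises $Y$, the
morphism $Y\to f(Y)$ is birational and $Y^P$ is admissible.
\end{itemize}

Our examples are families of translates. Let $C$ be a nonsingular
curve, $U\subseteq C$ a nonempty open subset, and $\gamma:U\to G$ a
morphism. For a subvariety $V\subseteq G/B$, let
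$$
V_\gamma=\overline{\{(\gamma(c)\cdot x,c)~\vert~x\in V,\ c\in U\}}
\subseteq G/B\times C.
$$
The next lemma is in substance Brion's. The computation with cycle
classes is arranged as in \cite{La26} Proposition 2.2.

\begin{lemma}\label{multfree}
If $V\subseteq G/B$ is multiplicity--free, then $V_\gamma$ is
admissible.
\end{lemma}

\begin{proof}
We use induction on the codimension, and may assume $V\ne G/B$. Then
$V_\gamma$ is irreducible of dimension at most $\dim(G/B)$, and it
dominates $C$. This gives (a).

Let $P=B\cup BsB$. The automorphisms $(x,c)\mapsto(\gamma(c)\cdot x,c)$
of $G/B\times U$ and of $G/P\times U$ commute with $f$. Over $U$, they
identify $V_\gamma\to f(V_\gamma)$ with $V\times U\to f(V)\times U$. In
particular, the subvarieties $(V_\gamma)^P$ and $(V^P)_\gamma$ agree
over $U$, so they are equal. To get (b), it is thus enough to show that
$V\to f(V)$ is birational and $V^P$ is multiplicity--free whenever $P$
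raises $V$.

Let $e\ge1$ be the degree of $V\to f(V)$, and write
$[V]=\sum a_w[X_w]$. Then
$$
e\,[V^P]=f^*f_*[V]=\sum_{w,\ ws>w}a_w\,[X_{ws}].
$$
Since $[V^P]\ne0$ and each $a_w$ is $0$ or $1$, we get $e=1$, and $V^P$
is multiplicity--free.
\end{proof}

Here is the criterion. It is compared with that of \cite{Bn03} at the
end of Section 3.

\begin{theorem}\label{main}
Let $S$ be a normal variety. Then every admissible subvariety of
$G/B\times S$ is normal. It is also Cohen--Macaulay if $S$ is.
\end{theorem}

\section{Rational sections of $\mP^1$--bundles}

We start with a classical consequence of Gauss's lemma (compare
\cite{Na62} (11.13)), which is also the reason why $A$ and $A[t]$ have
the same divisor class group.

\begin{lemma}\label{gauss}
Let $A$ be a normal noetherian domain with fraction field $K$. Let
$u\in K$, and let $I$ be the kernel of $A[t]\to K$, $t\mapsto u$. Then
$I\cong J\otimes_AA[t]$ as $A[t]$--modules, where
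$J=\{a\in A~\vert~au\in A\}$.
\end{lemma}

\begin{proof}
Let $v$ run over the valuations of $K$ attached to the height one
primes of $A$. For $h\in K[t]$, let $v(h)$ be the least value of $v$ on
the coefficients of $h$. As $A$ is normal, $h\in A[t]$ if and only if
$v(h)\ge0$ for all $v$. By Gauss's lemma,
$v((t-u)h)=v(t-u)+v(h)$. Hence $(t-u)h$ lies in $A[t]$ if and only if
$(t-u)a$ does for each coefficient $a$ of $h$; this means that
$h\in J[t]$. Therefore
$$
I=(t-u)K[t]\cap A[t]=(t-u)J[t]\cong J\otimes_AA[t].
$$
\end{proof}

We will use two standard facts about finitely generated modules over
noetherian local rings (\cite{BH93} Propositions 1.2.9 and 1.2.16). The
zero module has infinite depth.
\begin{itemize}
\item[(D1)] Let $0\to M'\to M\to M''\to0$ be exact, with
$\depth M\ge r$. Then $\depth M'\ge r$ if and only if
$\depth M''\ge r-1$.
\item[(D2)] Let $(R,\mathfrak m)\to R'$ be a flat local homomorphism
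and $M$ an $R$--module. Then
$\depth(M\otimes_RR')=\depth M+\depth(R'/\mathfrak mR')$.
\end{itemize}

\begin{lemma}\label{bundle}
Let $f:E\to W$ be a $\mP^1$--bundle over a normal variety, and
$Y\subset E$ a subvariety mapped birationally onto $W$. Then the
non--normal locus of $Y$ is a union of fibers of $f$. If $W$ is
Cohen--Macaulay, then the non--Cohen--Macaulay locus of $Y$ is also a
union of fibers of $f$.
\end{lemma}

\begin{proof}
Let $Z$ be the locus in question, and $x$ the generic point of an
irreducible component of $Z$. Let $y=f(x)$, and let $\eta$ be the
generic point of the fiber $f^{-1}(y)$. It suffices to show that
$x=\eta$, for then the component is the preimage of the closure of $y$.

Assume that $x\ne\eta$. Then $x$ is a closed point of the fiber, and
$\eta\notin Z$. Put $n=\dim\cO_{W,y}$. Then $\dim\cO_{E,\eta}=n$ and
$\dim\cO_{E,x}=n+1$, so that $\dim\cO_{Y,x}=n$. If $n\le1$, then
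$\cO_{W,y}$ is a field or a discrete valuation ring. The local ring
$\cO_{Y,x}$ dominates it and has the same fraction field, so the two
rings are equal. This contradicts $x\in Z$. Thus $n\ge2$.

Choose an open neighborhood $\Spec A$ of $y$ over which $E$ is trivial,
and a coordinate $t$ on $\mP^1$ which is finite at $x$. The chart
$\Spec A[t]$ contains $x$ and $\eta$. Since $Y\to W$ is birational, $t$
restricts on $Y$ to an element $u$ of the fraction field of $A$. So the
ideal $I$ of $Y$ in this chart is as in Lemma \ref{gauss}. By (D2), we
have $\depth I_\eta=\depth J_y$ and $\depth I_x=\depth J_y+1$. The same
computation applies to $A[t]$, whence
$$
\depth I_x=\depth I_\eta+1,\qquad
\depth\cO_{E,x}=\depth\cO_{E,\eta}+1.\leqno(*)
$$

Put $r=2$ if $Z$ is the non--normal locus, and $r=n$ if $Z$ is the
non--Cohen--Macaulay locus. Our assumption on $W$ gives
$\depth\cO_{E,\eta}\ge r$. Since $\eta\notin Z$, the ring
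$\cO_{Y,\eta}$ is either zero, or normal (resp.~Cohen--Macaulay) of
dimension $n-1\ge1$. So its depth is at least $r-1$. Applying (D1) at
$\eta$ to the sequence
$$
0\to I\to\cO_E\to\cO_Y\to0,
$$
we get $\depth I_\eta\ge r$. By $(*)$, both $I_x$ and $\cO_{E,x}$ have
depth at least $r+1$. Applying (D1) at $x$, we get
$$
\depth\cO_{Y,x}\ge r.
$$
In the Cohen--Macaulay case, this says that $\cO_{Y,x}$ is
Cohen--Macaulay. In the other case, $\cO_{Y,x}$ has depth at least $2$,
and its localizations at non--maximal primes are normal by the choice
of $x$; so it is normal by Serre's criterion. Either way $x\notin Z$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $Y$ be admissible. We use induction on its codimension, the case
$Y=G/B\times S$ being clear. Let $Z$ be the non--normal locus of $Y$
or, if $S$ is Cohen--Macaulay, either of the two loci. We claim that
$$
Z=f^{-1}f(Z)
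$$
for each minimal parabolic subgroup $P$. If $P$ does not raise $Y$,
this holds because $Y$ is a $\mP^1$--bundle over $f(Y)$. If $P$ raises
$Y$, then by induction $Y^P$ is normal, and Cohen--Macaulay if $S$ is.
The same is then true of $f(Y)$, and the claim follows from Lemma
\ref{bundle} applied to $Y\subset Y^P\to f(Y)$.

Thus, for any closed point $z\in S$, the set of those $g\in G$ with
$(gB,z)\in Z$ is stable under right multiplication by all minimal
parabolic subgroups. Since they generate $G$, this set is empty or
equal to $G$. But $Y$ contains no slice, so $Z$ is empty. \qed

\medskip

The two remarks below are not needed for Theorem \ref{cone}.

\medskip

\noindent
{\bf Remark 1.} Brion's criterion (\cite{Bn03} Theorem 2) concerns a
$B$--stable subvariety $Y_0$ of a $G$--variety $X=G\cdot Y_0$. To
translate it, put
$$
Y=\{(gB,x)\in G/B\times X~\vert~x\in g\cdot Y_0\},
$$
a bundle over $G/B$ with fiber $Y_0$. Then $Y^P$ is obtained in the
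same way from $P\cdot Y_0$. Over $G/P$, the morphism $Y\to f(Y)$ is a
locally trivial family of copies of $P\times^BY_0\to P\cdot Y_0$. Also,
$Y$ contains a slice exactly when $Y_0$ contains a $G$--orbit. So
Theorem \ref{main} yields Brion's criterion, provided that none of the
subvarieties $P_1\cdots P_m\cdot Y_0\ne X$ contains a $G$--orbit. Here
$m\ge0$, and the $P_i$ are minimal parabolic subgroups.

\medskip

\noindent
{\bf Remark 2.} The arXiv version of \cite{Bn03} states this proviso
for $Y_0$ only, but it is needed at all stages of the induction. Take
$G=\SL(2)\times\SL(2)$, $S=\mA^2$, and
$$
Y=\{([x_0:x_1],\infty,(a,b))\in\mP^1\times\mP^1\times\mA^2
~\vert~a^2x_1=b^2x_0\}.
$$
This is the blow--up of the ideal $(a^2,b^2)$. It is singular along a
curve, hence not normal. It contains no slice, and all the morphisms
met in raising it successively are birational. However, raising it
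along the second factor produces a slice over the origin. The preimage
of $Y$ under $G\times S\to G/B\times S$, $(g,z)\mapsto(g^{-1}B,z)$,
gives the same example in the setting of Remark 1. Brion's proof of
Theorem \ref{cone} is unaffected, since the full proviso holds there by
Lemma \ref{multfree}.

\section{Proof of Theorem \ref{cone}}

Write $\Fl=G/Q$ and $d=\dim(V)$. Recall that the dual of the Schubert
basis for the intersection pairing consists again of Schubert classes
\cite{De74}.

\medskip

\noindent
{\it Proof of} (1) {\it and} (2). Consider the $B$--orbit of $V$ in the
Hilbert scheme of $\Fl$. Its closure $H$ is projective, so Borel's fixed
point theorem gives a $B$--stable subscheme $V_0\in H$. Choose a
projective completion $\bar B$ of the variety $B$ on which the orbit
map extends to a morphism $\bar B\to H$, necessarily surjective. Take
an irreducible curve in $\bar B$ that meets $B$ and passes through a
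point above $V_0$. Let $C$ be its normalization, $U\subseteq C$ the
preimage of $B$, and $\gamma:U\to B$ the natural map.

The morphism $C\to H$ defines a closed subscheme
$\cV\subseteq\Fl\times C$, flat over $C$. Its fiber at $c\in U$ is
$\gamma(c)\cdot V$, and its fiber at some point of $C$ is $V_0$. Over
$U$ it is isomorphic to $V\times U$. By flatness, $\cV$ is therefore a
variety.

The projection $q:G/B\to\Fl$ is a bundle with fiber $Q/B$, and it pulls
back distinct Schubert varieties to distinct Schubert varieties. So
$q^{-1}(V)$ is multiplicity--free. The preimage of $\cV$ in
$G/B\times C$ is $q^{-1}(V)_\gamma$, since both are subvarieties and
they agree over $U$. By Lemma \ref{multfree} and Theorem \ref{main},
this preimage is normal and Cohen--Macaulay. Hence so are $\cV$, its
open subset $V\times U$, and $V$.

As a Cartier divisor in $\cV$, the scheme $V_0$ is Cohen--Macaulay of
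pure dimension $d$. Its irreducible components are $B$--stable, so they
are Schubert varieties. Intersection numbers are constant in flat
families (\cite{Fn98} \S 10.2), whence $[V_0]=[V]$. Thus each component
of $V_0$ has multiplicity one. Being generically reduced and
Cohen--Macaulay, $V_0$ is reduced.

\medskip

\noindent
{\it Proof of} (3). We use the following results of Ramanathan
(\cite{Rn87} 1.9, 1.13, 3.5, 3.7; see also \cite{BK05}). Let
$X\subseteq\Fl$ be a reduced union of Schubert varieties, for instance
$\Fl$ itself.
\begin{itemize}
\item[(R1)] For $\cL$ globally generated on $\Fl$, the map
$H^0(\Fl,\cL)\to H^0(X,\cL)$ is onto, and $H^n(X,\cL)=0$ for $n\ge1$.
\item[(R2)] In characteristic $p>0$, the Frobenius map
$\cO_X\to F_*\cO_X$ has an $\cO_X$--linear retraction.
\end{itemize}
The general fiber of $\cV\to C$ is a translate $g\cdot V$, and
$g^*\cL\cong\cL$. So, by semicontinuity, each cohomology vanishing
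obtained below for $V_0$ holds for $V$.

Let $\cL$ be globally generated. Applying (R1) to $V_0$ and to $\Fl$,
we get $H^n(\Fl,\cI_{V_0}\otimes\cL)=0$ for $n\ge1$. The ideal sheaf of
$\cV$ is flat over $C$ and restricts to the ideal sheaves of the
fibers. Hence $H^n(\Fl,\cI_V\otimes\cL)=0$ for $n\ge1$. Together with
the vanishing of $H^n(\Fl,\cL)$, this gives the first half of (3).

Let $\cL$ be ample and $n<d$. Since $V_0$ is Cohen--Macaulay of pure
dimension $d$, we have $H^n(V_0,\cL^{-m})=0$ for large $m$
(\cite{He77} Theorem III.7.6). In characteristic $p$, (R2) embeds
$H^n(V_0,\cL^{-1})$ into $H^n(V_0,\cL^{-p^i})$ for all $i\ge1$, so
$H^n(V_0,\cL^{-1})=0$. In characteristic zero, spread out $G$, $B$,
$\Fl$, $\cL$ and $V_0$ over a finitely generated subring of $k$. At a
general closed point, the geometric fiber of $V_0$ is again a reduced
Cohen--Macaulay union of Schubert varieties of dimension $d$
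(\cite{EGA} 12.2.1), and $\cL$ remains ample. The vanishing for that
fiber implies the vanishing for $V_0$, by semicontinuity. This gives
the second half of (3).

\medskip

\noindent
{\it Proof of} (4). Let $\cL$ be ample; on $\Fl$, it is then very
ample. The coordinates of the class of the diagonal in $\Fl\times\Fl$
are intersection numbers of pairs of Schubert classes, so the diagonal
is multiplicity--free. By (3), applied to the diagonal, the
multiplication
$$
H^0(\Fl,\cL^m)\otimes H^0(\Fl,\cL)\to H^0(\Fl,\cL^{m+1})
$$
is onto for all $m\ge0$. By (3), applied to $V$, the ring
$$
R=\bigoplus_{m\ge0}H^0(V,\cL^m)
$$
is therefore generated by the image of $H^0(\Fl,\cL)$. In other words,
$R$ is the homogeneous coordinate ring of $V$. It is normal because $V$
is (\cite{He77} Exercise II.5.14).

If $d=0$, then $R$ is a polynomial ring. If $d\ge1$, the local
cohomology of $R$ at its irrelevant ideal vanishes in degrees $0$ and
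$1$, and equals $\bigoplus_{m\in\mathbb Z}H^n(V,\cL^m)$ in degree
$n+1\ge2$. By (3), this sum is zero for $1\le n<d$. Since
$\dim(R)=d+1$, the ring $R$ is Cohen--Macaulay. \qed

\end{document}
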